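\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mean}{\mathfrak{M}}
\newcommand{\KL}{\mathrm{KL}}

\title{Strategic formation of production networks beyond Cobb-Douglas: the exact range of elasticities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandel, Nguyen and Dong-Xuan introduced a game in which firms choose their suppliers in anticipation of the resulting general equilibrium. They proved that it has a pure Nash equilibrium when technologies and preferences are Cobb-Douglas. We determine exactly how far this theorem extends to homogeneous CES technologies. With constant returns, an elasticity of substitution $\sigma\neq1$ in production and an elasticity $\eta$ in consumption, every economy has a Nash equilibrium if and only if $0\le(\eta-1)/(\sigma-1)\le8$. Existence holds in this range although the game need not have a potential. It fails in some economies as soon as two different production elasticities are allowed, or decreasing returns are combined with $\sigma\neq1$. We also sharpen the welfare analysis of Cobb-Douglas replicate economies. For all non-increasing returns to scale, we show that every clustered network is an equilibrium, we describe the whole set of equilibrium payoffs, and we compute the exact price of anarchy under constant productivity.
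\end{abstract}

\section{Introduction}

A firm that selects its suppliers affects its own revenue in two ways. It sets its cost, and hence its price and the demand it attracts. It also directs its spending to firms that may buy from it in turn, so that part of this spending comes back as sales. When firms anticipate these effects, the production network is the outcome of a game. The first question about this game is whether a stable network exists.

\citet{MND} formulated the game and answered the question for Cobb-Douglas economies. Their Proposition 2 shows that the game has an ordinal potential, and hence a pure Nash equilibrium. Under their assumption expenditure shares do not depend on prices, so the first of the two effects is absent. They observe that other elasticities of substitution would restore it, and leave that case for future research.

In this paper we settle the existence question for constant elasticity of substitution (CES) economies. Assume that returns are constant, that firms share an elasticity $\sigma$, and that the household has elasticity $\eta$. We show that a Nash equilibrium exists for all sector structures, requirements, productivities and consumption weights \emph{if and only if $\eta$ lies between $1$ and $8\sigma-7$}. The range contains two standard specifications, a Cobb-Douglas household ($\eta=1$) and a single economy-wide elasticity ($\eta=\sigma$), for every $\sigma$. At $\sigma=1$ it shrinks to the case of \citet{MND}.

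The proof cannot rely on a potential, because we show that firms may cycle through strictly profitable deviations whenever $\sigma\ne1$. We prove instead that the reciprocal of a firm's revenue is convex in its input weights. This reduces to an inequality between the first three moments of a distribution on $[0,1]$, which is where the constant $8$ comes from. For the converse, we construct economies with at most seven firms and no equilibrium. The constructions cover every pair of elasticities outside the range, every pair of distinct production elasticities, and every degree of decreasing returns when $\sigma\ne1$.

We then return to the Cobb-Douglas replicate economies with $n$ countries. \citet{MND} show that clustered networks are equilibria when profit rates are small enough (their Proposition 5). Under constant returns they also compare two of these equilibria, which bounds the worst welfare loss from below by $K\log n$ (their Proposition 8). We remove the restriction on profit rates, identify all equilibrium payoffs, and prove the matching upper bound over all equilibria and all feasible networks.

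\subsection{Related literature}

The game, the use of revenue as the payoff under constant returns, and the replicate economies are those of \citet{MND}. Their Appendix B illustrates the price effect in an acyclic example with Leontief or linear technologies, but contains no existence result. In the model of \citet{AA}, by contrast, firms choose suppliers to minimize cost at given prices.

The Cobb-Douglas game belongs to a family of centrality games whose potential comes from the Markov chain tree theorem \citep{CQS,CCCF}. More recently, \citet{BWT} have studied the allocation of link weights by agents who maximize Katz centrality, and \citet{ACHR} have characterized equilibria for walk-based centralities with costly links. In a CES economy the strategies differ from the matrix of expenditure shares, and revenue combines incoming and outgoing walks, so these results do not apply. We do borrow the decomposition of walks at the deviating node, which is used by \citet{KNV}, \citet[Lemma 3]{MND} and \citet{BWT}.

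For a fixed network with a common elasticity, it is well known that prices solve a linear system after a power transformation, and that sales factor into two centralities \citep[see e.g.][]{Baqaee,MB}. The idea of deriving existence from convexity of the reciprocal of demand is due to \citet{CN}, in the context of price competition.

\medskip

Section \ref{sec:ces} sets up the CES game and characterizes the existence of equilibrium. Section \ref{sec:welfare} treats replicate economies, and Section \ref{sec:concl} concludes. Proofs are in Appendix A, apart from the counterexamples, which are in Appendix B.

\section{Strategic formation of CES production networks}\label{sec:ces}

\subsection{Economic framework}

There is a finite set $M$ of firms, partitioned into sectors $(M_\ell)_{\ell\in L}$, and a household that owns the firms and supplies one unit of labor. The index $0$ stands for the household and for labor, and $N=M\cup\{0\}$. Firm $i$ has nonnegative requirements $b_{i,0}$ and $(b_{i,\ell})_{\ell\in L}$. Its degree of decreasing returns is $\varepsilon_i=1-b_{i,0}-\sum_{\ell\in L}b_{i,\ell}\in[0,1)$. It chooses input weights in the polytope
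\[
S_i=\Big\{\pmb a_i\in\R^N_+ \;:\; a_{i,0}=b_{i,0},\ \sum_{j\in M_\ell}a_{i,j}=b_{i,\ell}\text{ for all }\ell\in L\Big\}.
\]
The vertices of $S_i$ are the \emph{single-sourcing} strategies, which use at most one supplier in each sector. We write $A=(a_{i,j})_{i,j\in M}$.

For a probability vector $\pmb w$, let $\Mean_t(\pmb y;\pmb w)=(\sum_jw_jy_j^t)^{1/t}$ be the power mean, with $\Mean_0(\pmb y;\pmb w)=\prod_jy_j^{w_j}$. Coordinates of weight zero are omitted. Firm $i$ has a productivity $\lambda_i>0$, an elasticity $\sigma_i>0$ and the production function
\begin{equation}\label{eq:tech}
f_{\pmb a_i}(\pmb x_i)=\lambda_i\,\Mean_{1-1/\sigma_i}\bigg(\Big(\frac{x_{i,j}}{a_{i,j}}\Big)_{j\in N};\frac{\pmb a_i}{1-\varepsilon_i}\bigg)^{1-\varepsilon_i}.
\end{equation}
Under constant returns this is the usual form $\lambda_i\big(\sum_ja_{i,j}^{1/\sigma_i}x_{i,j}^{1-1/\sigma_i}\big)^{\sigma_i/(\sigma_i-1)}$. The household has a probability vector $\pmb a_0$ of consumption weights, an elasticity $\eta>0$ and the utility
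\[
u(\pmb x_0)=\Mean_{1-1/\eta}\big((x_{0,j}/a_{0,j})_{j\in M};\pmb a_0\big).
\]

\begin{assump}\label{as:pos}
One has $a_{0,i}>0$ and $b_{i,0}>0$ for all $i\in M$.
\end{assump}

\subsection{General equilibrium}

Given a profile $\pmb a=(\pmb a_i)_{i\in M}$, a general equilibrium consists of positive prices and an allocation such that firms maximize profit, the household maximizes utility, and markets clear. We normalize the wage to $p_0=1$. Put $\rho_i=1-\sigma_i$ and $\rho_0=1-\eta$, and define price indices and expenditure shares by
\[
c_i(\pmb p)=\Mean_{\rho_i}\Big(\pmb p;\frac{\pmb a_i}{1-\varepsilon_i}\Big),\qquad
c_0(\pmb p)=\Mean_{\rho_0}(\pmb p;\pmb a_0),\qquad
\omega_{i,j}=a_{i,j}\Big(\frac{p_j}{c_i(\pmb p)}\Big)^{\rho_i}\quad(i\in N).
\]

\begin{lemma}\label{lem:ge}
Under Assumption \ref{as:pos}, the equilibrium prices and revenues are the positive solutions $(\pmb p,\pmb v)$ of
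\begin{align}
\lambda_ip_i&=c_i(\pmb p)^{1-\varepsilon_i}v_i^{\varepsilon_i}&&(i\in M),\label{eq:price}\\
v_j&=\omega_{0,j}\Big(1+\sum_{i\in M}\varepsilon_iv_i\Big)+\sum_{i\in M}\omega_{i,j}v_i&&(j\in M).\label{eq:flow}
\end{align}
There is at most one such solution, and the profit of firm $i$ is $\varepsilon_iv_i$.
\end{lemma}

For the game to be defined, a general equilibrium must exist at each profile.

\begin{assump}\label{as:viable}
The economy has a general equilibrium for every $\pmb a\in\prod_iS_i$.
\end{assump}

This is automatic in the Cobb-Douglas case. With constant returns and a common $\sigma\ne1$, it is the Hawkins-Simon condition that the matrix $(\lambda_i^{\sigma-1}a_{i,j})_{i,j\in M}$ always has spectral radius below one. It holds, for instance, if $\lambda_i^{\sigma-1}(1-b_{i,0})<1$ for all $i$. Both assumptions are maintained from now on, and all our counterexamples satisfy them.

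\subsection{Strategic framework}

In the network formation game, firm $i$ chooses $\pmb a_i\in S_i$ and receives its equilibrium revenue $v_i(\pmb a)$. If $\varepsilon_i>0$, this is equivalent to maximizing profit. If $\varepsilon_i=0$, it is the limiting objective adopted by \citet{MND}. Nash equilibria are always understood to be in pure strategies. When all elasticities equal one, we have $\omega_{i,j}=a_{i,j}$ and \eqref{eq:flow} alone determines revenues. The game is then exactly the one they study.

\begin{defi}
Let $\Sigma\subset(0,\infty)$ be nonempty, $\eta>0$ and $\bar\varepsilon\in[0,1)$. The class $\mathcal C(\Sigma,\eta,\bar\varepsilon)$ consists of all games in which the household has elasticity $\eta$ and every firm has $\sigma_i\in\Sigma$ and $\varepsilon_i\le\bar\varepsilon$.
\end{defi}

\subsection{Equilibrium behavior}\label{sec:behavior}

In this subsection returns are constant and all firms have the same elasticity $\sigma\neq1$. Put
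\[
\rho=1-\sigma,\qquad r=\frac{\eta-1}{\sigma-1}=\frac{\rho_0}{\rho}.
\]
The strategy of a firm then affects its revenue through only two numbers.

\begin{lemma}\label{lem:rev}
Fix $i$ and $\pmb a_{-i}$. There are vectors $\pmb F,\pmb R\in\R^M_+$, with $F_i=1$ and $R_j>0$ for $j\neq i$, and positive affine functions $g,t$ on $S_i$, such that $p_i^\rho=g(\pmb a_i)/t(\pmb a_i)$ and
\begin{equation}\label{eq:rev}
v_i(\pmb a)=\frac1{t(\pmb a_i)}\,\varphi\Big(\frac{g(\pmb a_i)}{t(\pmb a_i)}\Big),\qquad
\varphi(x)=\frac{\sum_ja_{0,j}F_jx\,(R_j+F_jx)^{r-1}}{\sum_ja_{0,j}(R_j+F_jx)^{r}}.
\end{equation}
Moreover, $v_i$ is continuous in $\pmb a$.
\end{lemma}

The two factors in \eqref{eq:rev} are the two effects described in the introduction. The number $\varphi(p_i^\rho)$ is the fraction of household spending that reaches firm $i$, and $1-t$ is the fraction of the firm's own spending that returns to it.

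\begin{lemma}\label{lem:convex}
If $0\le r\le8$, the function $1/\varphi$ is convex on $(0,\infty)$.
\end{lemma}

\begin{prop}\label{prop:exist}
If $0\le r\le 8$, then $1/v_i$ is convex in $\pmb a_i$ for every $i\in M$, and the game has a Nash equilibrium.
\end{prop}

To see why the range ends at $8$, consider a small firm that sells both to the household and to other firms. Its demand is approximately proportional to $x^r+\alpha x$ with $\alpha>0$. The second derivative of $1/(x^r+\alpha x)$ at $x=1$ has the sign of
\begin{equation}\label{eq:quad}
2\alpha^2-r(r-5)\alpha+r(r+1),
\end{equation}
and the discriminant of this quadratic in $\alpha$ is $r(r-1)^2(r-8)$. Lemma \ref{lem:convex} says that no network behaves worse than this simple configuration.

\subsection{The exact range of existence}

Without convexity, a firm may prefer each of two suppliers to any mixture of them. A second firm can then react to its price in a way that makes it switch back and forth.

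\begin{prop}\label{prop:none}
In each of the following cases there is a game with at most seven firms, only two of which have a choice, that has no Nash equilibrium.
\begin{enumerate}
\item Returns are constant, all firms have a given elasticity $\sigma$, and $\eta$ is any given value outside the closed interval with endpoints $1$ and $8\sigma-7$.
\item Returns are constant, the elasticities of the firms take two given distinct values, and $\eta$ is arbitrary.
\item All firms have a given elasticity $\sigma\ne1$, one firm has a given $\varepsilon\in(0,1)$, the others have constant returns, and $\eta$ is arbitrary.
\end{enumerate}
\end{prop}

Combining the two propositions with the Cobb-Douglas case gives our main result.

\begin{theorem}\label{thm:main}
Every game in $\mathcal C(\Sigma,\eta,\bar\varepsilon)$ has a Nash equilibrium if and only if $\Sigma$ is a singleton $\{\sigma\}$ and one of the following holds:
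\begin{enumerate}
\item[(a)] $\sigma=\eta=1$;
\item[(b)] $\sigma\ne1$, $\bar\varepsilon=0$ and $0\le\dfrac{\eta-1}{\sigma-1}\le8$.
\end{enumerate}
\end{theorem}

The sufficiency of (a) is the theorem of \citet{MND}. The sufficiency of (b) and the necessity statement are new.

\subsection{Relation to the Cobb-Douglas model}

A Cobb-Douglas game has a potential and a single-sourcing equilibrium. Both features are lost in every other class, including the classes in (b).

\begin{prop}\label{prop:nopot}
Unless $\Sigma=\{1\}$ and $\eta=1$, the class $\mathcal C(\Sigma,\eta,\bar\varepsilon)$ contains a game that has no ordinal potential and no equilibrium in which all firms single-source.
\end{prop}

Stability may thus require a firm to keep several suppliers in one sector, even in the absence of risk.

\begin{remark}\label{rem:lambda}
\citet{MND} let $\lambda_i$ depend on $\pmb a_i$, which has no effect on Cobb-Douglas payoffs. Arbitrary dependence cannot be allowed in (b). For every $\sigma\neq1$ and every $\eta$, Appendix B gives a constant-returns game without equilibrium in which one productivity is a smooth function of the input weights.
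\end{remark}

Technology \eqref{eq:tech} is homogeneous, so profit is a fixed share of revenue, as in the original model. Decreasing returns can also be attributed to a fixed plant that enters the CES aggregate:
\begin{equation}\label{eq:plant}
f_{\pmb a_i}(\pmb x_i)=\lambda_i\Big(\varepsilon_i+\sum_{j\in N}a_{i,j}^{1/\sigma}x_{i,j}^{1-1/\sigma}\Big)^{\sigma/(\sigma-1)}.
\end{equation}
This has the same Cobb-Douglas limit as \eqref{eq:tech}. It yields a second extension of the original theorem, with positive profits as payoffs.

\begin{prop}\label{prop:plant}
Suppose that all firms have technology \eqref{eq:plant} with $\varepsilon_i>0$, that they maximize equilibrium profit, and that $\eta=\sigma\ne1$. Then the game has an ordinal potential and a single-sourcing Nash equilibrium.
\end{prop}

\section{Social welfare in replicate economies}\label{sec:welfare}

\subsection{Equilibria in a replicate economy}

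We now adopt the Cobb-Douglas replicate economy of \citet{MND}. Each of $n$ countries has one firm in each sector. A firm $i\in M_\ell$ has requirements $b_{i,k}=b_{\ell,k}$, profit rate $\varepsilon_\ell$ and consumption weight $a_{0,i}=\bar a_\ell/n$. The vector of Domar weights is $\pmb\beta=(I-A^T)^{-1}\pmb a_0$. Define $\bar\beta_k$ and $w_k$, for $k\in L$, by
\begin{equation}\label{eq:sector}
\bar\beta_k=\bar a_k+\sum_{\ell\in L}\bar\beta_\ell b_{\ell,k},\qquad w_k=\sum_{\ell\in L\setminus\{k\}}\bar\beta_\ell b_{\ell,k}.
\end{equation}
They are the total sales of sector $k$ and its sales to other sectors, relative to GDP.

We consider two families of networks. In both, each firm $i\in M_\ell$ supplies itself with the input of its own sector, that is, $a_{i,i}=b_{\ell,\ell}$.
\begin{itemize}
\item In a \emph{clustered} network \citep{MND}, the countries are partitioned into clusters, and a firm spreads each other requirement evenly over its own cluster. The extreme cases are the \emph{islands} network $\pmb a^I$, with $n$ clusters, and the \emph{fully connected} network $\pmb a^F$, with one.
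\item In a \emph{pooled} network, there is a probability vector $\pmb q^k$ on each sector $M_k$, and $a_{i,j}=b_{i,k}q^k_j$ for all $i\notin M_k$ and $j\in M_k$.
\end{itemize}

\begin{prop}\label{prop:folk}
Whatever the profit rates, one has $\pmb v=v_0\pmb\beta$, where $v_0$ does not depend on the network. All clustered networks and all pooled networks are Nash equilibria. A vector $\pmb\beta$ is the vector of Domar weights of some Nash equilibrium if and only if, for all $k\in L$,
\begin{equation}\label{eq:folk}
\sum_{j\in M_k}\beta_j=\bar\beta_k\qquad\text{and}\qquad\beta_j\ge\frac{\bar a_k}{n(1-b_{k,k})}\quad\text{for all }j\in M_k.
\end{equation}
\end{prop}

The equality in \eqref{eq:folk} holds in every network, and the lower bound is what a firm can secure by supplying itself. Every feasible and individually rational payoff vector is therefore attained at an equilibrium.

\subsection{The price of anarchy}

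As in Proposition 8 of \citet{MND}, let a firm $i\in M_\ell$ have the production function $\lambda_\ell\prod_jx_{i,j}^{a_{i,j}}$ with a constant $\lambda_\ell$. Let $V(\pmb a)$ be the logarithm of the equilibrium utility $\prod_jx_{0,j}^{a_{0,j}}$. This normalization of productivity differs from \eqref{eq:tech}, which matters for welfare but not for payoffs.

\begin{theorem}\label{thm:poa}
Let $K=\sum_{k\in L}w_k$. Whatever the profit rates, $\pmb a^I$ maximizes $V$ over all networks, $\pmb a^F$ is the unique minimizer of $V$ over all Nash equilibria, and
\[
V(\pmb a^I)-V(\pmb a^F)=K\log n.
\]
The price of anarchy, measured as a ratio of utilities, is thus exactly $n^K$.
\end{theorem}

Under decreasing returns, welfare is lost both when firms disperse their purchases and when sales are concentrated in a few firms. By Proposition \ref{prop:folk}, both occur at equilibrium. The proof shows that concentrating purchases always saves more on the first count than it costs on the second.

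\section{Conclusion}\label{sec:concl}

The existence of a stable production network does not require Cobb-Douglas technologies. Under constant returns it holds for every common elasticity $\sigma$ in production, provided that the elasticity in consumption lies between $1$ and $8\sigma-7$. None of these conditions can be relaxed outside the Cobb-Douglas case. In Cobb-Douglas replicate economies, the exponent of the price of anarchy is the ratio of trade between sectors to GDP.

Our negative results concern guarantees over a class of economies, and a particular economy outside the range may well have an equilibrium. We have not determined the full range of elasticities for technology \eqref{eq:plant}, nor the price of anarchy when $\sigma\neq1$.

\begin{thebibliography}{99}

\bibitem[Acemoglu and Azar(2020)]{AA}
D.~Acemoglu and P.~D. Azar. Endogenous production networks. \emph{Econometrica}, 88, 2020.

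\bibitem[Arieli et~al.(2026)]{ACHR}
I.~Arieli, J.~Correia-da-Silva, W.~Hann-Caruthers and A.~Rubinchik. Strategic centrality and the emergence of core-periphery networks. arXiv:2609.02357, 2026.

\bibitem[Balaji et~al.(2026)]{BWT}
R.~Balaji, P.~Wankhede and P.~Tallapragada. A network formation game for Katz centrality maximization: a resource allocation perspective. arXiv:2604.03056, 2026.

\bibitem[Baqaee(2018)]{Baqaee}
D.~R. Baqaee. Cascading failures in production networks. \emph{Econometrica}, 86, 2018.

\bibitem[Caplin and Nalebuff(1991)]{CN}
A.~Caplin and B.~Nalebuff. Aggregation and imperfect competition: on the existence of equilibrium. \emph{Econometrica}, 59, 1991.

\bibitem[Catalano et~al.(2025)]{CCCF}
C.~Catalano, M.~Castaldo, G.~Como and F.~Fagnani. On a network centrality maximization game. \emph{Mathematics of Operations Research}, 2025.

\bibitem[Cominetti et~al.(2022)]{CQS}
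R.~Cominetti, M.~Quattropani and M.~Scarsini. The buck-passing game. \emph{Mathematics of Operations Research}, 47, 2022.

\bibitem[Debreu(1952)]{Debreu}
G.~Debreu. A social equilibrium existence theorem. \emph{Proceedings of the National Academy of Sciences}, 38, 1952.

\bibitem[de~Kerchove et~al.(2008)]{KNV}
C.~de~Kerchove, L.~Ninove and P.~Van~Dooren. Maximizing PageRank via outlinks. \emph{Linear Algebra and its Applications}, 429, 2008.

\bibitem[Mandel et~al.(2024)]{MND}
A.~Mandel, V.-Q. Nguyen and B.~Dong-Xuan. Strategic formation of production networks. arXiv:2401.08929, 2024.

\bibitem[Moran and Bouchaud(2019)]{MB}
J.~Moran and J.-P. Bouchaud. May's instability in large economies. \emph{Physical Review E}, 100, 2019.

\end{thebibliography}

\section*{Appendix A: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:ge}]
The household demands every good, so all revenues are positive. By CES duality, the least cost at which the mean in \eqref{eq:tech} reaches a value $X$ is $(1-\varepsilon_i)c_iX$, and a fraction $\omega_{i,j}/(1-\varepsilon_i)$ of this cost goes to input $j$. The first-order condition in $X$ says that cost equals $(1-\varepsilon_i)v_i$. Hence profit is $\varepsilon_iv_i$ and $X=v_i/c_i$. Substituting into $v_i=p_i\lambda_iX^{1-\varepsilon_i}$ gives \eqref{eq:price}. Equation \eqref{eq:flow} is market clearing for good $j$. Its sum over $j$ is the labor market condition $\sum_i\omega_{i,0}v_i=1$. By concavity, these conditions are also sufficient.

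Now let $(\pmb p,\pmb x,\pmb y)$ and $(\pmb p',\pmb x',\pmb y')$ be two equilibria, where $\pmb y$ and $\pmb y'$ are outputs. Market clearing for the second and profit maximization in the first give
\[
\pmb p\cdot\pmb x_0'=1+\sum_i(p_iy_i'-\pmb p\cdot\pmb x_i')\le1+\sum_i(p_iy_i-\pmb p\cdot\pmb x_i).
\]
So $u(\pmb x_0')\le u(\pmb x_0)$, and by symmetry the two utilities are equal. As $u$ is homogeneous, the displayed inequality must be an equality. Each $\pmb x_i'$ therefore maximizes profit at both price vectors. The first-order condition for labor gives
\[
p_i\,\frac{\partial f_{\pmb a_i}}{\partial x_{i,0}}(\pmb x_i')=1=p_i'\,\frac{\partial f_{\pmb a_i}}{\partial x_{i,0}}(\pmb x_i'),
\]
so $\pmb p=\pmb p'$. Given $\pmb p$, the system \eqref{eq:flow} is linear, and the matrix $(\omega_{i,j}+\varepsilon_i\omega_{0,j})_{i,j\in M}$ has row sums $1-\omega_{i,0}<1$. It thus has exactly one solution, which is positive.
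\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rev}]
For $i,j\in M$, put
\[
P_i=p_i^\rho,\qquad z_i=\lambda_i^{-\rho},\qquad h_i=z_ib_{i,0},\qquad T_{i,j}=z_ia_{i,j}.
\]
Equation \eqref{eq:price} becomes $\pmb P=\pmb h+T\pmb P$. Since $\pmb h$ is positive, it has a positive solution if and only if $T$ has spectral radius below one. In that case $\pmb P=G\pmb h$, where $G=(I-T)^{-1}\ge0$. We have $\omega_{i,j}=T_{i,j}P_j/P_i$, so \eqref{eq:flow} gives
\begin{equation}\label{eq:vG}
v_i=\sum_j\omega_{0,j}\,G_{j,i}\frac{P_i}{P_j},\qquad\omega_{0,j}=\frac{a_{0,j}P_j^r}{\sum_ka_{0,k}P_k^r}.
\end{equation}
This is continuous in $\pmb a$.

Let $T'$ be $T$ with row $i$ replaced by zero, and let $\pmb e_i$ be the $i$th unit vector. The vectors
\[
\pmb F=(I-T')^{-1}\pmb e_i,\qquad\pmb R=(I-T')^{-1}(\pmb h-h_i\pmb e_i)
\]
are nonnegative and independent of $\pmb a_i$, with $F_i=1$ and $R_j\ge h_j$ for $j\ne i$. Since $(I-T')\pmb P=\pmb h-h_i\pmb e_i+P_i\pmb e_i$ and $(I-T')G\pmb e_i=G_{i,i}\pmb e_i$, we get
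\[
\pmb P=\pmb R+P_i\pmb F,\qquad G\pmb e_i=G_{i,i}\pmb F.
\]
Define the affine functions
\[
g(\pmb a_i)=h_i+z_i\sum_{j\in M}a_{i,j}R_j,\qquad t(\pmb a_i)=1-z_i\sum_{j\in M}a_{i,j}F_j.
\]
Row $i$ of $(I-T)G\pmb e_i=\pmb e_i$ reads $G_{i,i}t=1$, so $t>0$. Row $i$ of $(I-T)\pmb P=\pmb h$ reads $P_it=g$. Substitution into \eqref{eq:vG} gives \eqref{eq:rev}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Put
\[
y_j=\frac{F_jx}{R_j+F_jx}\in[0,1],\qquad\mu_j=\frac{a_{0,j}(R_j+F_jx)^r}{\sum_ha_{0,h}(R_h+F_hx)^r},\qquad m_q=\sum_j\mu_jy_j^q.
\]
Then $\varphi=m_1>0$. Let a dot denote the operator $x\,d/dx$. From $\dot y_j=y_j(1-y_j)$ and $\dot\mu_j=r\mu_j(y_j-m_1)$ we obtain, with $k=r-1\in[-1,7]$,
\[
\dot m_1=m_1+km_2-rm_1^2,\qquad\dot m_2=2m_2+(k-1)m_3-rm_1m_2.
\]
We have $x^2\varphi^3(1/\varphi)''=\Xi$, where $\Xi=2\dot m_1^2-m_1(\ddot m_1-\dot m_1)$. Since $\ddot m_1-\dot m_1=k\dot m_2-2rm_1\dot m_1$,
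\begin{align}
\Xi&=2\dot m_1(m_1+km_2)-km_1\dot m_2\notag\\
&=2m_1^2+2km_1m_2+2k^2m_2^2-2rm_1^3-krm_1^2m_2-k(k-1)m_1m_3.\label{eq:Xi}
\end{align}
We must show that $\Xi\ge0$.

\medskip\noindent\emph{Case 1: $0\le k\le1$.} Here $-k(k-1)\ge0$, and $m_1m_3\ge m_2^2$ by the Cauchy-Schwarz inequality. Hence
\[
\Xi\ge2m_1^2(1-m_1)+k(m_2-m_1^2)(2m_1+rm_2)\ge0.
\]

\noindent\emph{Case 2: $k\in[-1,0]\cup[1,7]$.} Here $k(k-1)\ge0$. Write $m=m_1$. If $m=1$, all the $y_j$ equal one and $\Xi=0$. Otherwise, since $m^2\le m_2\le m$, there is $w\in[0,1]$ such that
\[
m_2=md,\qquad\text{where } d=m+w(1-m).
\]
The Cauchy-Schwarz inequality with weights $\mu_j(1-y_j)$ gives $(m_1-m_2)^2\le(1-m_1)(m_2-m_3)$, that is,
\[
m_3\le md-m^2(1-m)(1-w)^2.
\]
Insert this bound in \eqref{eq:Xi}, replace $r$ by $k+1$, and collect powers of $k$:
\begin{align*}
\frac{\Xi}{m^2}\ge2(1-m)&+k\big[3d-2m-md-m(1-m)(1-w)^2\big]\\
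&+k^2\big[2d^2-d-md+m(1-m)(1-w)^2\big].
\end{align*}
The first bracket equals $(1-m)[3w+mw(1-w)]$ and the second equals $(1-m)[2w^2-w+mw(1-w)]$. Therefore $\Xi\ge m^2(1-m)Q$, where
\[
Q=2+k(3-k)w+2k^2w^2+k(k+1)\,mw(1-w).
\]
This polynomial can be written in two ways:
\begin{align*}
Q&=2(1-kw)^2+k(7-k)\,w+k(k+1)\,mw(1-w),\\
Q&=2(1+kw)^2-k(k+1)\,w\big(1-m(1-w)\big).
\end{align*}
The first shows that $Q\ge0$ for $1\le k\le7$, and the second that $Q\ge0$ for $-1\le k\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By Lemma \ref{lem:convex}, $\psi=1/\varphi$ is convex. Its perspective $(g,t)\mapsto t\,\psi(g/t)$ is then convex on $(0,\infty)^2$. By Lemma \ref{lem:rev}, $1/v_i$ is the composition of this function with an affine map of $\pmb a_i$. So $1/v_i$ is convex and $v_i$ is quasi-concave in $\pmb a_i$. A game with nonempty compact convex polytopes as strategy sets, and with continuous payoffs that are quasi-concave in the player's own strategy, has a pure Nash equilibrium \citep{Debreu}.
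\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (b) is sufficient by Proposition \ref{prop:exist}.

For (a), we recall the argument of \citet{MND}, written with determinants. Let $\Delta_i$ be the determinant of $I-A$ with row $i$ replaced by $\pmb a_0^T$. By \eqref{eq:flow}, $\pmb v^T(I-A)$ is a positive multiple of $\pmb a_0^T$, and $\sum_jb_{j,0}v_j=1$. As $\det(I-A)>0$, Cramer's rule gives $\Delta_i>0$ and $v_i=\Delta_i/\Phi$, where $\Phi=\sum_jb_{j,0}\Delta_j$. Since $\Delta_i$ does not depend on $\pmb a_i$, the function $-\Phi$ is an ordinal potential. It is affine in each $\pmb a_i$ separately, so it attains its maximum at a profile of vertices. That profile is a single-sourcing equilibrium.

Conversely, suppose that every game in the class has an equilibrium. By part 2 of Proposition \ref{prop:none}, $\Sigma$ is a singleton $\{\sigma\}$. By part 1, $\eta$ lies between $1$ and $8\sigma-7$. If $\sigma=1$, this is (a). If $\sigma\ne1$, part 3 gives $\bar\varepsilon=0$, and (b) holds.
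\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plant}]
Technology \eqref{eq:plant} is a constant-returns CES technology with one more input, the plant, whose weight and quantity both equal $\varepsilon_i$. At a general equilibrium, let $\hat p_i>0$ be the value of the marginal product of the plant. By Euler's identity, profit is $\varepsilon_i\hat p_i$. In the notation of the proof of Lemma \ref{lem:rev},
\[
P_i=h_i+z_i\varepsilon_i\hat p_i^{\,\rho}+\sum_jT_{i,j}P_j,
\]
so $T$ has spectral radius below one. Put $\nu_i=v_i/P_i$. Firm $i$ spends $\nu_iT_{i,j}P_j$ on good $j$ and $\nu_ih_i$ on labor, and the return to its plant is $\varepsilon_i\hat p_i=\nu_iz_i\varepsilon_i\hat p_i^{\,\rho}$. Hence $\hat p_i^{\,\sigma}=z_i\nu_i$.

Since $\eta=\sigma$, household spending on good $j$ is proportional to $a_{0,j}P_j$. Market clearing therefore says that $\pmb\nu^T(I-T)$ is a positive multiple of $\pmb a_0^T$ and that $\sum_jh_j\nu_j=1$. Define $\Delta_i$ as in the previous proof, with $T$ in place of $A$. The profit of firm $i$ is then
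\[
\varepsilon_i\big(z_i\Delta_i/\Phi\big)^{1/\sigma},\qquad\Phi=\sum_jh_j\Delta_j,
\]
and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:folk}]
Summing $\pmb\beta=\pmb a_0+A^T\pmb\beta$ over each sector shows that the sector totals of $\pmb\beta$ solve the first system in \eqref{eq:sector}. That system has a unique solution, so $\sum_{j\in M_k}\beta_j=\bar\beta_k$ in every network. By \eqref{eq:flow}, $\pmb v=v_0\pmb\beta$, where $v_0$ is household income. The labor market condition gives $v_0=1/\sum_\ell b_{\ell,0}\bar\beta_\ell$, which does not depend on the network. Firm $i$ thus maximizes $\beta_i$.

Fix $i\in M_\ell$, and define $\pmb F$ as in the proof of Lemma \ref{lem:rev} with $T=A$. Then $F_j$ is the probability that the substochastic chain $A$ reaches $i$ from $j$. In particular $F_i=1$, and $F_j=\sum_{h\in M}a_{j,h}F_h<1$ for $j\ne i$. The computation in that proof gives
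\[
\beta_i=\frac{\sum_{j\in M}a_{0,j}F_j}{1-\sum_{j\in M}a_{i,j}F_j}.
\]
So $\pmb a_i$ is a best response if and only if, in each sector, it puts weight only on firms that maximize $F_j$. In the firm's own sector this means $a_{i,i}=b_{\ell,\ell}$.

In a network where all firms supply themselves, for $k\ne\ell$ and $j\in M_k$,
\[
(1-b_{k,k})F_j=\sum_{h\in M\setminus M_k}a_{j,h}F_h.
\]
In a pooled network, the right-hand side is the same for all $j\in M_k$. In a clustered network, it is the same for all $j\in M_k$ in the cluster of $i$, and $F_j=0$ outside that cluster. In both cases $\pmb a_i$ is a best response.

Finally, in any network write $a_{i,j}=b_{i,k}q_j^{i,k}$ for $j\in M_k$, where $\pmb q^{i,k}$ is a probability vector. Define the average
\[
\pmb q^k=\frac1{w_k}\sum_{i\notin M_k}\beta_ib_{i,k}\,\pmb q^{i,k},
\]
taken to be uniform if $w_k=0$. At a Nash equilibrium all firms supply themselves, so
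\begin{equation}\label{eq:balance}
(1-b_{k,k})\beta_j=\frac{\bar a_k}n+w_kq_j^k\qquad(j\in M_k).
\end{equation}
This implies \eqref{eq:folk}. Conversely, since $(1-b_{k,k})\bar\beta_k=\bar a_k+w_k$, any $\pmb\beta$ satisfying \eqref{eq:folk} has the form \eqref{eq:balance} for some probability vectors $\pmb q^k$. The corresponding pooled network is an equilibrium with Domar weights $\pmb\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poa}]
Let $u_i=\log\lambda_\ell+\sum_{j\in N}a_{i,j}\log a_{i,j}$ for $i\in M_\ell$. The first-order conditions $p_jx_{i,j}=a_{i,j}v_i$ give $\log p_i=\sum_{j\in M}a_{i,j}\log p_j-u_i+\varepsilon_i\log v_i$. This yields the welfare formula of \citet{MND},
\[
V=\log v_0+\sum_ia_{0,i}\log a_{0,i}+\sum_i\beta_i(u_i-\varepsilon_i\log v_i).
\]
For a probability vector $\pmb q$ on $n$ points, let $H(\pmb q)$ be its entropy and let $\KL(\pmb q)=\log n-H(\pmb q)$. The function $\KL$ is strictly convex and nonnegative, and it vanishes only at the uniform vector. Put $\pmb s^k=(\beta_j/\bar\beta_k)_{j\in M_k}$. Since $v_0$ and the $\bar\beta_k$ do not depend on the network, there is a constant $V^*$ such that
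\[
V^*-V(\pmb a)=\sum_{k\in L}\Big[\sum_{i\in M}\beta_ib_{i,k}H(\pmb q^{i,k})+\varepsilon_k\bar\beta_k\KL(\pmb s^k)\Big].
\]
The right-hand side is nonnegative. It equals $0$ at $\pmb a^I$ and $K\log n$ at $\pmb a^F$, because each $\pmb s^k$ is uniform in both networks.

Let $\pmb a$ be any Nash equilibrium. Then $H(\pmb q^{i,k})=0$ for $i\in M_k$, and concavity of $H$ gives
\begin{equation}\label{eq:jensen}
\sum_{i\in M}\beta_ib_{i,k}H(\pmb q^{i,k})\le w_kH(\pmb q^k)=w_k\log n-w_k\KL(\pmb q^k).
\end{equation}
By \eqref{eq:balance}, $\pmb s^k$ is a convex combination of the uniform vector and of $\pmb q^k$, with weight $w_k/((1-b_{k,k})\bar\beta_k)$ on the latter. Hence $\bar\beta_k\KL(\pmb s^k)\le w_k\KL(\pmb q^k)/(1-b_{k,k})$, and
\[
V^*-V(\pmb a)\le K\log n-\sum_{k\in L}w_k\Big(1-\frac{\varepsilon_k}{1-b_{k,k}}\Big)\KL(\pmb q^k).
\]
Since $b_{k,0}>0$, we have $\varepsilon_k<1-b_{k,k}$, so the loss is at most $K\log n$. Equality requires $\pmb q^k$ to be uniform, and \eqref{eq:jensen} to be an equality, whenever $w_k>0$. By strict concavity, $\pmb q^{i,k}$ is then uniform whenever $i\notin M_k$ and $b_{i,k}>0$. That is, $\pmb a=\pmb a^F$.
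\end{proof}

\section*{Appendix B: Economies without Nash equilibrium}

We use two constructions with a common skeleton. The sectors are $\{1\}$, $\{2\}$, $\{3,4\}$, $\{5,6\}$ and, in the second construction, $\{7\}$. Unless stated otherwise, productivities equal one and returns are constant.
\begin{itemize}
\item Firm 1 buys only from sector $\{3,4\}$. It puts a fraction $1-\theta$ of its weight on firm 3 and a fraction $\theta$ on firm 4.
\item Firms 3 and 4 use good 1 and labor.
\item Firm 5 uses only good 1 and firm 6 uses only labor, so $p_5=p_1$ and $p_6=1$.
\item Firm 2 puts a fraction $\zeta$ of its requirement in sector $\{5,6\}$ on firm 5, and the rest on firm 6.
\end{itemize}
No other firm buys from a sector with two firms, so a profile is a point $(\theta,\zeta)\in[0,1]^2$. The weights depend on two small parameters, $\delta$ and $\kappa$, which are chosen in that order.

\begin{lemma}\label{lem:pennies}
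Let $U(\theta)$, $E(\theta,\zeta)$ and $\chi(\theta)$ be continuous. Assume that $\chi(\theta)$ has the sign of $\theta-\bar\theta$ for some $\bar\theta\in(0,1)$, and that
\[
U(0)=U(1),\qquad E(1,0)>E(0,0),\qquad E(1,1)<E(0,1).
\]
Suppose that for each small $\delta>0$, as $\kappa\to0$ and uniformly in $(\theta,\zeta)$,
\begin{align*}
v_1&=v_1^*+\kappa C_1\big[U(\theta)+\delta E(\theta,\zeta)\big]+O(\kappa^2),\\
v_2&=v_2^*+\kappa\big[J_\delta(\theta)+\delta\zeta\chi(\theta)\big]+O(\kappa^2),
\end{align*}
where $v_1^*$, $v_2^*$ and $C_1>0$ are constants and $J_\delta$ is continuous. Then, for small $\delta$ and then small $\kappa$,
\[
(0,0)\to(1,0)\to(1,1)\to(0,1)\to(0,0)
\]
is a cycle of strictly profitable deviations. If in addition $U(\theta)<U(0)$ for $0<\theta<1$, the game has no Nash equilibrium.
\end{lemma}

\begin{proof}
For fixed $\delta$, call the game whose payoffs are the two brackets the limit game. The four deviations are strictly profitable in the limit game, and hence for small $\kappa$. Any accumulation point of Nash equilibria as $\kappa\to0$ is an equilibrium of the limit game. So it suffices to show that, under the additional hypothesis, the limit game has no equilibrium for small $\delta$.

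Suppose that it has equilibria $(\theta_\delta,\zeta_\delta)$ along a sequence $\delta\to0$. Accumulation points of $\theta_\delta$ maximize $U$, so we may assume that $\theta_\delta\to0$ or $\theta_\delta\to1$. In the first case, eventually $\chi(\theta_\delta)<0$ and thus $\zeta_\delta=0$. But $U(1)\ge U(\theta_\delta)$, and eventually $E(1,0)>E(\theta_\delta,0)$, so firm 1 gains by moving to $\theta=1$. In the second case, eventually $\zeta_\delta=1$, and firm 1 gains in the same way by moving to $\theta=0$.
\end{proof}

\subsection*{First construction}

All firms have the same $\rho=1-\sigma$, and either $\rho=0\ne\rho_0$, or $r=\rho_0/\rho\notin[0,8]$. In each case $\rho_0(\rho_0-\rho)>0$. Let $\xi(p)=(p^\rho-1)/\rho$, with $\xi(p)=\log p$ if $\rho=0$. Then $\xi(c_i)=\sum_ja_{i,j}\xi(p_j)$ for every firm $i$.

\emph{Demand.} For $\alpha>0$, let $D(p)=p^{\rho_0}+\alpha p^\rho$. At $p=1$, the second derivative of $1/D$ with respect to $\xi$ has the sign of
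\[
2(\rho_0+\alpha\rho)^2-(1+\alpha)\rho_0(\rho_0-\rho),
\]
which is $\rho^2$ times \eqref{eq:quad} if $\rho\ne0$. We choose $\alpha$ so that it is negative. Take $\alpha=2$ if $\rho=0$, and $\alpha=-r$ if $r<0$. If $r>8$, take $\alpha=r(r-5)/4$, for which \eqref{eq:quad} equals $-r(r-1)^2(r-8)/8$.

Now pick $q_3,q_4$ near $1$, with $q_3^{\rho_0}<1<q_4^{\rho_0}$, such that $1/D$ is strictly concave in $\xi$ between $\xi_3=\xi(q_3)$ and $\xi_4=\xi(q_4)$. Put $s_j=C/D(q_j)$, where $C$ is large enough that $s_3,s_4>1$.

\emph{Suppliers.} For $j=3,4$, choose $a_{j,1}\in(0,1)$ and then $\lambda_j$ so that, when $p_1=q_j$, one has $\omega_{j,1}=1-1/s_j$ and $p_j=q_j$. The quantity $\xi(p_j)$ is an affine function of $\xi(p_1)$, and its slope equals $(p_j/p_1)^\rho\omega_{j,1}$ at every point. Thus, for every $p_1$,
\[
(p_j/p_1)^\rho\omega_{j,1}=1-\frac1{s_j},\qquad\xi(p_j)=\xi(p_1)+\frac{\xi_j-\xi(p_1)}{s_j}.
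\]
Define the multiplier $s$ by $1/s=1-\omega_{1,3}\omega_{3,1}-\omega_{1,4}\omega_{4,1}$. The first identity gives $1/s=(1-\theta)/s_3+\theta/s_4$. Put $\vartheta=\theta s/s_4$, which increases strictly from $0$ to $1$ with $\theta$. Using the price equation $\xi(p_1)=(1-\theta)\xi(p_3)+\theta\xi(p_4)$, we find
\[
\xi(p_1)=(1-\vartheta)\xi_3+\vartheta\xi_4,\qquad s=(1-\vartheta)s_3+\vartheta s_4.
\]
So $s/C$ runs along a chord of the strictly concave function $1/D$. It follows that $U(\theta)=s\,D(p_1)$ equals $C$ at $\theta=0$ and $\theta=1$, and is smaller in between.

\emph{Customers.} The household has weight $\kappa$ on good 1 and weight $(1-\kappa)/2$ on each of goods 2 and 6. Firm 2 has weight $\kappa(2\alpha-\delta)$ on good 1, requirement $2\kappa\delta$ in sector $\{5,6\}$, and its remaining weight on labor. Then $c_0=1+O(\kappa)$ and
\[
\log p_2=\kappa(2\alpha-\delta+2\delta\zeta)\,\xi(p_1)+O(\kappa^2).
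\]
Consequently,
\begin{align*}
v_2&=(1-\omega_{0,1})\frac{p_2^{\rho_0}}{1+p_2^{\rho_0}}=\frac12+\kappa\Big[-\frac{p_1^{\rho_0}}2+\frac{\rho_0}4(2\alpha-\delta+2\delta\zeta)\,\xi(p_1)\Big]+O(\kappa^2),\\
v_1&=s\big[\omega_{0,1}+(\omega_{2,1}+\omega_{2,5})v_2\big]=\kappa\Big[U(\theta)+\delta\Big(\zeta-\frac12\Big)s\,p_1^\rho\Big]+O(\kappa^2).
\end{align*}
These have the form in Lemma \ref{lem:pennies}, with $\chi=\rho_0\xi(p_1)/2$ and $E=(\zeta-\frac12)s\,p_1^\rho$. The function $\chi$ increases strictly from a negative to a positive value. At $\theta=0$ and $\theta=1$, the product $s\,p_1^\rho$ equals $C/(\alpha+q_j^{\rho_0-\rho})$ with $j=3$ and $j=4$ respectively. It is larger at $\theta=0$, since $\rho_0-\rho$ has the sign of $\rho_0$. This gives both inequalities on $E$.

\subsection*{Second construction}

Firm 1 has $\varepsilon_1=\varepsilon\in[0,1)$ and $\lambda_1=(1-\varepsilon)^{-\varepsilon}$. Firms 2, 5, 6 and 7 share an exponent $\rho_*\ne0$. The exponents $\rho_1,\rho_3,\rho_4$ are specified later. The household consumes only good 7, so $\eta$ plays no role. Firm 7 has weight $1-\kappa\delta$ on good 1 and weight $\kappa\delta$ on good 2. Firm 2 buys only from sector $\{5,6\}$.

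Pick $q_3,q_4>0$ with $q_3^{\rho_*}<1<q_4^{\rho_*}$, and put
\[
c(\theta)=\Mean_{\rho_1}\big((q_3,q_4);(1-\theta,\theta)\big),\qquad X(\theta)=c(\theta)^{(1-\varepsilon)\rho_*}.
\]
Then $X$ is strictly increasing and $X(0)<1<X(1)$. Fix $0<\tau<1/X(0)-1/X(1)$, and let $\Gamma_3=1+\delta\tau$ and $\Gamma_4=1$. For $j=3,4$, set
\[
\lambda_j=\frac1{q_j},\qquad a_{j,1}=\frac{\kappa\,\Gamma_j}{1-\varepsilon}\,q_j^{-(1-\varepsilon)\rho_j},\qquad\gamma_j=(1-\varepsilon)\rho_j-\rho_1.
\]
At $\kappa=0$, the system \eqref{eq:price}--\eqref{eq:flow} has a solution with $p_3=q_3$, $p_4=q_4$, $v_1=v_7=1/(1-\varepsilon)$ and $p_1=p_7=c^{1-\varepsilon}$. In particular $p_1^{\rho_*}=X$.

For $\kappa>0$, equation \eqref{eq:flow} gives $v_7=1+\varepsilon v_1$, $v_2=\omega_{7,2}v_7$ and
\[
v_1=(1-\omega_{7,2}\omega_{2,6})(1+\varepsilon v_1)+(\omega_{1,3}\omega_{3,1}+\omega_{1,4}\omega_{4,1})\,v_1.
\]
Up to $O(\kappa^2)$, the shares are
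\begin{gather*}
\omega_{7,2}=\kappa\delta\,\frac{\zeta X+1-\zeta}X,\qquad\omega_{7,2}\omega_{2,6}=\kappa\delta\,\frac{1-\zeta}X,\\
\omega_{1,3}\omega_{3,1}=\kappa\Gamma_3(1-\theta)(c/q_3)^{\gamma_3},\qquad\omega_{1,4}\omega_{4,1}=\kappa\theta\,(c/q_4)^{\gamma_4}.
\end{gather*}
The revenues therefore have the form in Lemma \ref{lem:pennies}, with $C_1=(1-\varepsilon)^{-2}$, $\chi=(1-1/X)/(1-\varepsilon)$ and
\begin{equation}\label{eq:U2}
U=(1-\theta)\Big(\frac c{q_3}\Big)^{\gamma_3}+\theta\Big(\frac c{q_4}\Big)^{\gamma_4},\qquad E=\tau(1-\theta)\Big(\frac c{q_3}\Big)^{\gamma_3}-\frac{1-\zeta}X.
\end{equation}
We have $U(0)=U(1)=1$ and $E(1,1)=0<\tau=E(0,1)$. By the choice of $\tau$, we also have $E(1,0)=-1/X(1)>\tau-1/X(0)=E(0,0)$.

\subsection*{The standing assumptions}

As described, the two economies violate Assumption \ref{as:pos}. To correct this, multiply all weights by $1-\kappa'$. Then add $\kappa'(1-\varepsilon_i)$ to the labor weight of each firm $i$, and add $\kappa'/|M|$ to each consumption weight. The sectors, the $\varepsilon_i$ and the strategy variables are unchanged. The next lemma also justifies the expansions made above.

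\begin{lemma}\label{lem:ift}
Fix a small $\delta>0$. In both constructions, the solution of \eqref{eq:price}--\eqref{eq:flow} at $\kappa=\kappa'=0$ extends to a solution that is smooth in $(\kappa,\kappa',\theta,\zeta)$, for small $(\kappa,\kappa')$ and all $(\theta,\zeta)\in[0,1]^2$. For $\kappa'=\kappa^2$ and small $\kappa>0$, Assumptions \ref{as:pos} and \ref{as:viable} hold, and the payoffs have the expansions computed above.
\end{lemma}

\begin{proof}
Write \eqref{eq:price} in logarithms, with unknowns $(\log\pmb p,\pmb v)$. The system is smooth near the solution at $\kappa=\kappa'=0$. Indeed, the only revenue that can appear in \eqref{eq:price} is $v_1$ in the second construction, and it is positive.

We check that the Jacobian is invertible at that solution. Let $\Omega=(\omega_{i,j})_{i,j\in M}$ and $\widetilde\Omega=(\omega_{i,j}+\varepsilon_i\omega_{0,j})_{i,j\in M}$. Both matrices are substochastic, and from each firm a chain of positive shares leads to labor. So $I-\Omega$ and $I-\widetilde\Omega$ are invertible. A vector $(d\log\pmb p,d\pmb v)$ in the kernel of the Jacobian satisfies $(I-\Omega)\,d\log\pmb p=0$, except for a term $\varepsilon\,dv_1/v_1$ in the first row in the second construction. In that construction, the equations for goods 2, 5, 7 and 1 at $\kappa=\kappa'=0$ read
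\[
v_2=0,\qquad v_5=\omega_{2,5}v_2,\qquad v_7=1+\varepsilon v_1,\qquad v_1=v_5+v_7,
\]
which forces $dv_1=0$. In both constructions we thus get $d\log\pmb p=0$. Then $(I-\widetilde\Omega^T)\,d\pmb v=0$, so $d\pmb v=0$.

The implicit function theorem and the compactness of $[0,1]^2$ give the smooth solution. Setting $\kappa'=\kappa^2$ instead of $\kappa'=0$ changes it by $O(\kappa^2)$, uniformly in $(\theta,\zeta)$. For $\kappa'>0$, Assumption \ref{as:pos} holds, and any solution $\pmb v$ of \eqref{eq:flow} is positive. By Lemma \ref{lem:ge}, our solution is then the unique general equilibrium.
\end{proof}

\subsection*{Proofs of the negative results}

\begin{proof}[Proof of Proposition \ref{prop:none}]
By Lemmas \ref{lem:pennies} and \ref{lem:ift}, it suffices to obtain $U(\theta)<U(0)$ for $0<\theta<1$. The first construction does so for part 1. For the other parts we use the second construction, with $U$ given by \eqref{eq:U2}.

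For part 2, take $\varepsilon=0$. Let $\rho_*$ be a nonzero value among the two given values of $1-\sigma$. Name these two values $\rho'$ and $\rho''$ in such a way that $\rho''-\rho'$ has the sign of $\rho_*$. Take $\rho_1=\rho_3=\rho'$ and $\rho_4=\rho''$. Then $\gamma_3=0$, and $\gamma_4$ has the sign of $\rho_*$. For $\theta<1$ we have $c^{\rho_*}<q_4^{\rho_*}$, and so $(c/q_4)^{\gamma_4}<1$. Hence $U<1$ on $(0,1)$.

For part 3, give all firms the exponent $\rho=1-\sigma\ne0$, and put $x_j=q_j^\rho$. Then $\gamma_3=\gamma_4=-\varepsilon\rho$ and
\[
U(\theta)=\frac{(1-\theta)x_3^\varepsilon+\theta x_4^\varepsilon}{\big((1-\theta)x_3+\theta x_4\big)^\varepsilon}.
\]
This is below $1$ on $(0,1)$, by strict concavity of $x\mapsto x^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nopot}]
If $\Sigma=\{1\}$ and $\eta\ne1$, use the first construction. Otherwise, use the second with $\varepsilon=0$ and a common elasticity $\sigma\in\Sigma\setminus\{1\}$. In both cases Lemma \ref{lem:pennies} gives a cycle of strictly profitable deviations through all four single-sourcing profiles. None of these profiles is an equilibrium. An ordinal potential would have to increase strictly around the cycle, which is impossible.
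\end{proof}

\begin{proof}[Proof of Remark \ref{rem:lambda}]
Use the second construction with $\varepsilon=0$ and a common $\rho\ne0$, but let $\lambda_1^{-\rho}=z(\theta)=1-\theta(1-\theta)/C$. At $\kappa=0$ one now has $p_1^\rho=X=z\,c^\rho$. This function has the same endpoint values as before, and it is strictly increasing if $C$ is large. The products $\omega_{1,j}\omega_{j,1}$ are multiplied by $z$. Hence $U=z$ and $E=\tau(1-\theta)z-(1-\zeta)/X$, and Lemmas \ref{lem:pennies} and \ref{lem:ift} apply unchanged.
\end{proof}

\end{document}
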